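# Global Upper Expectations on Arbitrary State Spaces: Ville's Theorem and Minimax Duality in Infinite Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the game-theoretic and measure-theoretic upper expectations of a discrete-time process agree on all bounded measurable variables, for an infinite horizon and an arbitrary measurable state space. The local models may be credal sets or convex models with a penalty. They are subject to a measurability condition, but to no compactness, continuity or domination condition. For credal sets, the equality extends to all bounded below analytic variables. The hedging supermartingales can be chosen measurable. Consequences include a composite version of Ville's theorem, and a theorem that lifts minimax duality from a single round of betting to infinitely many.

**Keywords:** upper expectation, game-theoretic probability, Ville's theorem, minimax duality, supermartingale, effective descriptive set theory

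## 1. Introduction

Local assessments about a stochastic process lead to global ones in two standard ways. One can maximise an expectation over all compatible probability measures, or one can ask how much capital a gambler needs to hedge a payoff on every path. If the answers agree, then every bound proved for all compatible measures is witnessed by a single betting strategy.

Ville [17] proved the first result of this kind, for one measure. For imprecise models, agreement was established by Vovk [18], by Shafer and Vovk [14, Theorem 9.7], and by T'Joens and De Bock [16], in each case for finitely many outcomes. Frongillo [3] recently treated infinite outcome spaces with a finite horizon. He left the infinite horizon open, and conjectured that a general minimax theorem holds there too.

We prove such a theorem. Write $\overline{\mathrm E}_{\mathrm M}$ and $\overline{\mathrm E}_{\mathrm G}$ for the measure-theoretic and game-theoretic upper expectations. Theorem 10 shows that, on any measurable state space and for every bounded below analytic variable $f$,
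$$\overline{\mathrm E}_{\mathrm M}(f)\le\overline{\mathrm E}_{\mathrm G}(f)\le\lim_{\lambda\downarrow1}\overline{\mathrm E}_{\mathrm M}(\lambda f).$$
The outer terms are equal if $f$ is bounded or the local models are credal sets. Without any such condition, the first inequality can be strict. In all cases, a measurable supermartingale with initial capital exactly $\overline{\mathrm E}_{\mathrm M}(f)$ hedges $f$ outside a game-theoretically null event. We deduce that, under our standing assumptions, minimax duality in each round implies minimax duality for the infinite game (Theorem 13).

The finite-state proofs use Choquet's capacitability theorem, whose hypotheses fail here. For example, if the credal sets consist of all atomless laws on $[0,1]$, the compact events $\{X_1\le1/n\}$ have upper probability one, while their intersection has upper probability zero. We instead allow the gambler only those supermartingales that are hyperarithmetic in the current situation. The resulting prices are regular enough for measurable selection and still satisfy a dynamic programming inequality. From these two facts we construct a probability measure.

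An important special case is implicit in work on gambling theory by Maitra, Purves and Sudderth [9]. Section 7 describes this overlap and credits the ideas that we borrow.

## 2. Local Uncertainty Models

The *state space* $\mathscr X$ is any non-empty measurable space. The set of *situations* $\mathscr X^*:=\bigcup_{n\ge0}\mathscr X^n$ carries the disjoint sum of the product $\sigma$-algebras. We write $\Box$ for the empty situation and $|s|$ for the length of $s$, and we let $\mathbb N:=\{1,2,\dots\}$.

**Definition 1.** A *penalised probability tree* consists of a standard Borel space $\Theta$, a measurable probability kernel $q(\cdot|s,\theta)$ from $\mathscr X^*\times\Theta$ to $\mathscr X$, and a measurable *penalty* $\alpha\colon\mathscr X^*\times\Theta\to[0,\infty]$ such that $\inf_\theta\alpha(s,\theta)=0$ for every $s$. It is *coherent* if $\alpha$ takes only the values $0$ and $\infty$.

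We fix such a tree. For any bounded below $g\colon\mathscr X\to(-\infty,\infty]$, the *local upper expectation* is
$$\overline{\mathrm Q}_s(g):=\sup\Big\{\int^*g\,\mathrm dq(\cdot|s,\theta)-\alpha(s,\theta)\colon\alpha(s,\theta)<\infty\Big\},\tag{1}$$
where $\int^*$ is the upper integral. The usual properties of upper integrals give:

- **Q1.** If $g\le h$, then $\overline{\mathrm Q}_s(g)\le\overline{\mathrm Q}_s(h)$.
- **Q2.** $\overline{\mathrm Q}_s(0)=0$, and $\overline{\mathrm Q}_s(g+c)=\overline{\mathrm Q}_s(g)+c$ for real $c$.
- **Q3.** $\overline{\mathrm Q}_s(\sum_iw_ig_i)\le\sum_iw_i\overline{\mathrm Q}_s(g_i)$ for countably many $g_i\ge0$ and $w_i>0$ with $\sum_iw_i\le1$.
- **Q4.** If $g_k\uparrow g$, then $\overline{\mathrm Q}_s(g_k)\uparrow\overline{\mathrm Q}_s(g)$.

A coherent tree assigns to $s$ the *credal set* $\{q(\cdot|s,\theta)\colon\alpha(s,\theta)=0\}$, which need not be closed or convex. Finite non-zero penalties arise when bets cannot be scaled freely, for instance because of position limits. The definition covers the following settings.

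*Finite state spaces.* Taking for $\Theta$ the simplex of mass functions gives every imprecise probability tree of [16].

*Standard Borel state spaces.* Let $\Delta$ be the space of probability measures on $\mathscr X$. Non-empty credal sets with an analytic graph in $\mathscr X^*\times\Delta$, as in [2], are obtained by writing that graph as the projection of a Borel set. One takes $\Theta=\Delta\times\mathbb N^{\mathbb N}$, with penalty $0$ on this Borel set and $\infty$ elsewhere. Likewise, suppose that a normalised penalty $\beta\ge0$ on $\mathscr X^*\times\Delta$ is *lower semianalytic*, as in [1], meaning that $\{(s,\mu,c)\colon\beta(s,\mu)<c\}$ is analytic. The same device, with $c$ included in $\theta$ and used as the penalty, produces its upper expectations.

*Prequential protocols.* Let $(P_\theta)_{\theta\in\Theta}$ be a measurable family of forecasts on an arbitrary outcome space $\mathscr Y$. Take $\mathscr X=\Theta\times\mathscr Y$, $q(\cdot|s,\theta)=\delta_\theta\otimes P_\theta$ and $\alpha=0$.

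## 3. Three Types of Global Models

### 3.1. Preliminaries

The space of *paths* $\Omega:=\mathscr X^{\mathbb N}$ carries the product $\sigma$-algebra. The first $n$ states of $\omega$ are denoted by $\omega^n$ or $X_{1:n}(\omega)$, and $\Gamma(s)$ is the set of paths through $s$. A *variable* is an extended real function on $\Omega$. A bounded variable is a *gamble*, and a variable that depends on finitely many states is *finitary*.

We call a variable *analytic* if it equals $\sup_{y\in\mathbb N^{\mathbb N}}g(\cdot,y)$ for a jointly measurable $g$. An event is analytic if its indicator is. Measurable variables are analytic, and analytic variables are universally measurable by the measurable projection theorem. For standard Borel $\mathscr X$, the definition says that all sets $\{f>c\}$ are analytic in the usual sense.

For a function $M$ on $\mathscr X^*$, we write $M(s\cdot)$ for $x\mapsto M(sx)$ and $\liminf M(\omega)$ for $\liminf_nM(\omega^n)$, and similarly for other limits. Conditioning on $\Box$ is omitted from the notation.

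### 3.2. Measure-Theoretic Global Upper Expectations

A *precise tree* is a measurable map $p\colon\mathscr X^*\to\Theta$. By the Ionescu-Tulcea theorem, the kernels $q(\cdot|t,p(t))$ define a probability measure for the process started in $s$. We denote its expectation by $\mathrm E_p(\cdot|s)$. The *cost* of $p$ is
$$C_p(s):=\mathrm E_p\Big(\sum_{n\ge|s|}\alpha\big(X_{1:n},p(X_{1:n})\big)\,\Big|\,s\Big).$$
For bounded below analytic $f$, let
$$\overline{\mathrm E}_{\mathrm M}(f|s):=\sup\{\mathrm E_p(f|s)-C_p(s)\colon C_p(s)<\infty\}.$$
In the coherent case, this is the upper envelope over the precise trees whose transition laws lie almost surely in the credal sets.

### 3.3. Game-Theoretic Global Upper Expectations

A *supermartingale* is a bounded below function $M\colon\mathscr X^*\to(-\infty,\infty]$ with $\overline{\mathrm Q}_s(M(s\cdot))\le M(s)$ for all $s$. It need not be measurable. We say that $M$ *hedges* $f$ if $\liminf M\ge f$ on $\Omega$. For bounded below $f$, let
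$$\overline{\mathrm E}_{\mathrm G}(f|s):=\inf\{M(s)\colon M\text{ is a supermartingale and }\liminf M\ge f\text{ on }\Gamma(s)\}.$$
The same infimum over measurable supermartingales is denoted by $\overline{\mathrm E}{}^{\mathrm m}_{\mathrm G}(f|s)$. For finite coherent trees, $\overline{\mathrm E}_{\mathrm M}$ and $\overline{\mathrm E}_{\mathrm G}$ are the operators of [16, Sections 3.2 and 3.3].

By Q1 and Q2, $\inf_xM(sx)\le M(s)$. Choosing successive states with summable errors gives
$$M(s)\ge\inf_{\omega\in\Gamma(s)}\liminf M(\omega).\tag{2}$$

We will use the following additive version of the argument behind the game-theoretic zero-one law of Lévy [15].

**Lemma 2.** *Let $0<a<b$ and $D\subseteq\mathscr X^*$. For each $t\in D$, let $M_t\ge0$ be a supermartingale with $M_t(t)\le a$. There is a supermartingale $L\ge0$ such that:*

1. *$L(s)=a$ if no proper prefix of $s$ is in $D$;*
2. *$\lim L(\omega)=\infty$ if $\omega$ visits $D$ infinitely often and $\limsup M_t(\omega)>b$ for every $t\in D$ that it visits.*

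*If $D$ and $(t,t')\mapsto M_t(t')$ are measurable, then so is $L$.*

**Proof.** The gambler starts out idle. Whenever he is idle in a situation $t\in D$, he opens a cycle. It is completed in the first later situation where $M_t>b$, and there he is idle again. Let $J$ count the completed cycles. Let $R:=a$ in idle situations, including the one where a cycle opens, and $R:=M_t$ in situations strictly inside the cycle opened at $t$. Put
$$L:=(b-a)J+R,\qquad\text{so that }0\le R\le b.\tag{3}$$
If $s$ is idle and not in $D$, then $L(s\cdot)=L(s)$. Otherwise a cycle opened at some $t$ is running, and $L(s\cdot)\le(b-a)J(s)+M_t(s\cdot)$. Hence
$$\overline{\mathrm Q}_s(L(s\cdot))\le(b-a)J(s)+M_t(s)\le L(s).$$
On the paths in (2) of the statement, $J\to\infty$. The other claims are immediate from the construction. ∎

### 3.4. Axiomatic Global Upper Expectations

For a measurable finitary gamble $g(X_{1:n})$, define $V:=g$ on $\mathscr X^n$ and $V(s):=\overline{\mathrm Q}_s(V(s\cdot))$ for $|s|<n$. We call $V(\Box)$ its *recursive value*. Adapting the axioms of [16, Section 3.4], we consider functionals $\overline{\mathrm E}$ on the analytic gambles such that:

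- **A1.** $\overline{\mathrm E}$ assigns to each measurable finitary gamble its recursive value.
- **A2.** $\overline{\mathrm E}$ is monotone.
- **A3.** $\overline{\mathrm E}(f)\le\limsup_n\overline{\mathrm E}(f_n)$ whenever uniformly bounded measurable finitary gambles $f_n$ converge pointwise to $f$.

The *axiomatic upper expectation* is the largest such functional. Corollary 12 shows that it exists.

## 4. Hedging with Definable Supermartingales

In this section only, $\mathscr X=\Theta=2^{\mathbb N}$, and $q$ and $\alpha\ge0$ are Borel. For later use, we do not assume that $\inf_\theta\alpha(s,\theta)=0$. All supermartingales are non-negative, and we work with $\overline{\mathrm Q}{}^+_s:=\max\{0,\overline{\mathrm Q}_s\}$, which defines the same non-negative supermartingales. On non-negative functions it satisfies Q1, Q3, Q4, $\overline{\mathrm Q}{}^+_s(0)=0$, and $\overline{\mathrm Q}{}^+_s(g+c)\le\overline{\mathrm Q}{}^+_s(g)+c$ for $c\ge0$. So Lemma 2 remains valid.

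Fix an analytic variable $f\ge0$. The set $\{(\omega,\rho)\colon0\le\rho<f(\omega)\}$ is analytic, and is therefore the projection of a closed set
$$F\subseteq\Omega\times[0,\infty)\times\mathbb N^{\mathbb N}.$$
By prefixing a coordinate to $y$, we may assume that $\rho\le y_1$ whenever $(\omega,\rho,y)\in F$. For each finite sequence $u$ of natural numbers, let
$$f_u(\omega):=\sup\{\rho\colon(\omega,\rho,y)\in F\text{ for some }y\text{ with }y_i\le u_i\text{ for all }i\le|u|\},$$
where $\sup\emptyset:=0$. Then $f_\emptyset=f$, $f_{uk}\uparrow f_u$ as $k\to\infty$, and $f_u\le u_1$ for non-empty $u$.

**Lemma 3.** *For all $u\in\mathbb N^{\mathbb N}$ and $\omega\in\Omega$, we have $\limsup_n\sup_{\Gamma(\omega^n)}f_{u_{1:n}}\le f(\omega)$.*

**Proof.** Suppose that the left side exceeds $c\ge0$. For infinitely many $n$, there is a point $(\omega^{(n)},\rho^{(n)},y^{(n)})\in F$ with $\omega^{(n)}\in\Gamma(\omega^n)$, $c<\rho^{(n)}\le u_1$, and $y^{(n)}_i\le u_i$ for $i\le n$. A diagonal subsequence converges to some $(\omega,\rho,y)\in F$ with $\rho\ge c$. Thus $f(\omega)>c$. ∎

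We now use the effective classes $\Sigma^1_1$, $\Pi^1_1$ and $\Delta^1_1$; see [12]. A $[0,\infty]$-valued function $g$ is said to belong to one of these classes if the relation $g(t)>c$, with $c$ rational, does. Fix a real parameter relative to which $q$, $\alpha$ and $F$ are $\Delta^1_1$. All classes are relative to this parameter, which we suppress. Situations are coded as reals, and $\Delta^1_1(s)$ denotes further relativisation to $s$. Every $\Delta^1_1(s)$ function is Borel.

We need four standard facts, each of which relativises.

**D1. Coding** [4, Section 3], [12, Section 4D]. There is a $\Pi^1_1$ set of pairs $(s,e)\in\mathscr X^*\times\mathbb N$, for which we call $e$ an *$s$-code*, that indexes the $\Delta^1_1(s)$ subsets of $\mathscr X^*\times\mathbb Q_{>0}$. On codes, membership in the coded set agrees with a $\Sigma^1_1$ relation and with a $\Pi^1_1$ relation.

With such a set $K$ we associate the function $g_K(t):=\sup\{c\colon(t,c)\in K\}$. The $s$-codes then index exactly the $\Delta^1_1(s)$ functions $g_{s,e}\colon\mathscr X^*\to[0,\infty]$. On codes, "$g_{s,e}(t)>c$" has both a $\Sigma^1_1$ and a $\Pi^1_1$ form.

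**D2. Number uniformisation** [12, Section 4B]. Every $\Pi^1_1$ relation $R(z,e)$ with $e\in\mathbb N$ contains the $\Pi^1_1$ graph of a function with the same domain.

This function is $\Delta^1_1$ on any $\Delta^1_1$ subset of its domain. If it acts on numbers, any infinite sequence obtained by iterating it is $\Delta^1_1$. Both claims hold because a total $\mathbb N$-valued function with a $\Pi^1_1$ graph is $\Delta^1_1$.

**D3. Measure** [6]. If $K$ is $\Sigma^1_1$, then "the section $K_z$ has Lebesgue measure greater than $c$" is $\Sigma^1_1$ in $(z,c)$.

The measure $q(\cdot|t,\theta)$ is the image of Lebesgue measure under its quantile function, which is jointly $\Delta^1_1$. Also, $\int g\,\mathrm d\mu=\sup_m2^{-m}\sum_{j=1}^{4^m}\mu(g>j2^{-m})$. So $\int g(z,x)\,q(\mathrm dx|t,\theta)$ is a $\Sigma^1_1$ function of $(z,t,\theta)$ whenever $g\ge0$ is $\Sigma^1_1$.

**D4. Reflection** [5, Section 1]. Let $\Phi$ be a property of sets such that $\{n\colon\Phi(K_n)\}$ is $\Pi^1_1$ for every uniformly $\Sigma^1_1$ sequence $(K_n)$. Then every $\Sigma^1_1$ set with property $\Phi$ is contained in a $\Delta^1_1$ set with property $\Phi$.

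For $g,h\ge0$, the statement
$$\overline{\mathrm Q}{}^+_t(h(t\cdot))\le g(t)\quad\text{for all }t\tag{4}$$
says that, for all $t$, $\theta$ and rational $c\ge0$,
$$\int h(t\cdot)\,\mathrm dq(\cdot|t,\theta)>\alpha(t,\theta)+c\ \Longrightarrow\ g(t)>c.$$
By D3, statement (4) is therefore $\Pi^1_1$ in any parameters, provided that $h$ is given in $\Sigma^1_1$ form and $g$ in $\Pi^1_1$ form.

The central objects of the proof are the prices
$$U_u(s):=\inf\{M(s)\colon M\ge0\text{ is a }\Delta^1_1(s)\text{ supermartingale that hedges }f_u\}$$
and their limits $W_u:=\sup_kU_{uk}$.

**Lemma 4.** *The functions $U_u$ and $W_u$ are $\Sigma^1_1$ supermartingales. Moreover,*
$$U_u(s)\le\sup_{\Gamma(s)}f_u\qquad\text{and}\qquad\overline{\mathrm Q}{}^+_s(W_u(s\cdot))=\sup_k\overline{\mathrm Q}{}^+_s(U_{uk}(s\cdot)).$$

**Proof.** We have $U_u(s)<c$ exactly if there is an $s$-code $e$ such that $g_{s,e}(s)<c$, $g_{s,e}$ is a supermartingale, and $g_{s,e}$ hedges $f_u$. The first two conditions are $\Pi^1_1$ by D1 and (4). The third says that, for every $(\omega,\rho,y)\in F$ with $y_i\le u_i$ for $i\le|u|$ and every rational $d<\rho$, eventually $g_{s,e}(\omega^n)>d$. This too is $\Pi^1_1$. Since $\Pi^1_1$ is closed under number quantifiers, $U_u(s)<c$ is $\Pi^1_1$ in $(u,s,c)$. Hence $U_u$ and $W_u$ are $\Sigma^1_1$, uniformly in $u$.

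A $\Delta^1_1(s)$ hedge $M$ of $f_u$ is also $\Delta^1_1(sx)$ for every $x$. So $U_u(s\cdot)\le M(s\cdot)$, and $\overline{\mathrm Q}{}^+_s(U_u(s\cdot))\le M(s)$. Taking the infimum shows that $U_u$ is a supermartingale. Since $U_{uk}$ increases with $k$, Q4 gives the stated equality and shows that $W_u$ is a supermartingale.

Finally, for rational $c>\sup_{\Gamma(s)}f_u$, the function equal to $c$ on $s$ and its extensions, and to $\infty$ elsewhere, is a $\Delta^1_1(s)$ hedge of $f_u$. ∎

The next result assembles a hedge of $f_u$ from hedges of the $f_{uk}$ that become definable only in later situations.

**Proposition 5.** *Fix $u$ and $s$, and let $c\ge\overline{\mathrm Q}{}^+_s(W_u(s\cdot))$ be a $\Delta^1_1$ real number. There are $\Delta^1_1(s)$ supermartingales $G,L\ge0$ with $G(s)=c$ and $L(s)\le1$ such that, on every path,*
$$\liminf G\ge f_u\qquad\text{or}\qquad\lim L=\infty.$$

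**Proof.** We first construct $G$. Call an $s$-code $e$ *good* if $\overline{\mathrm Q}{}^+_t(W_u(t\cdot))\le g_{s,e}(t)$ for all $t$. The function equal to $c$ at $s$ and to $\infty$ elsewhere has a good code $e_0$.

Let $R(e,e')$ say that $e$ and $e'$ are $s$-codes with
$$g_{s,e'}\ge W_u\qquad\text{and}\qquad\overline{\mathrm Q}{}^+_t(g_{s,e'}(t\cdot))\le g_{s,e}(t)\ \text{ for all }t.$$
This relation is $\Pi^1_1(s)$. It implies that $e'$ is good, because $W_u$ is a supermartingale.

Every good $e$ has an $R$-successor. Indeed, let $\Phi(K)$ be statement (4) for $h=g_K$ and $g=g_{s,e}$. This property satisfies the hypothesis of D4 relative to $s$. It holds for the $\Sigma^1_1$ set $K=\{(t,d)\colon0<d<W_u(t)\}$, since $g_K=W_u$. So it holds for a $\Delta^1_1(s)$ set $K'\supseteq K$, and any $s$-code of $K'$ is an $R$-successor of $e$.

By D2, there is a $\Delta^1_1(s)$ sequence $(e_n)_{n\ge0}$ with $R(e_n,e_{n+1})$ for all $n$. Put $G(t):=g_{s,e_n}(t)$ if $t$ extends $s$ by $n\ge0$ states, and $G(t):=\infty$ for all other $t$. Then $G$ is a $\Delta^1_1(s)$ supermartingale, $G(s)=c$, and $G\ge W_u$ on the proper extensions of $s$.

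We now construct $L$. For rational $a>0$, let $D_a$ be the set of proper extensions $t$ of $s$ with $G(t)<a$. For $t\in D_a$ and any $k$,
$$U_{uk}(t)\le W_u(t)\le G(t)<a.$$
So there is a $t$-code of a supermartingale that hedges $f_{uk}$ and is smaller than $a$ at $t$. Being such a code is a $\Pi^1_1$ condition, by the proof of Lemma 4. By D2, we can choose one as a $\Delta^1_1(s)$ function of $(t,a,k)$. By D1, the coded supermartingales $M^{a,k}_t(t')$ are then $\Delta^1_1(s)$ jointly in $(t,t',a,k)$.

For rational $b>a$, apply Lemma 2 to $D_a$ and $(M^{a,k}_t)_{t\in D_a}$, obtaining $L_{a,b,k}$. Its value in a situation is determined by finitely many $\Delta^1_1(s)$ tests on the prefixes of that situation, so these supermartingales are jointly $\Delta^1_1(s)$ too. Choose recursive positive rational weights with $\sum w_{a,b,k}(1+b)\le1$, and let
$$L:=\sum_{a,b,k}w_{a,b,k}L_{a,b,k}.$$
By Q3, this is a $\Delta^1_1(s)$ supermartingale. Since $L_{a,b,k}(s)=a$, we have $L(s)\le1$.

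Suppose that $\liminf G(\omega)<f_u(\omega)$. Then $\omega\in\Gamma(s)$, and there are $a,b,k$ with
$$\liminf G(\omega)<a<b<f_{uk}(\omega).$$
The path visits $D_a$ infinitely often, and every $M^{a,k}_t$ has $\liminf M_t^{a,k}(\omega)>b$. Hence $L_{a,b,k}$, and therefore $L$, tends to infinity on $\omega$. ∎

**Corollary 6.** *For non-empty $u$ and all $s$, we have $U_u(s)\le\sup_k\overline{\mathrm Q}{}^+_s(U_{uk}(s\cdot))$.*

**Proof.** Let $c$ be a rational number above the right side. By Lemma 4, Proposition 5 applies and provides $G$ and $L$. For rational $\gamma\in(0,1)$, the $\Delta^1_1(s)$ supermartingale $\gamma G+(1-\gamma)(L+u_1)$ hedges $f_u$, because $f_u\le u_1$. Hence $U_u(s)\le\gamma c+(1-\gamma)(1+u_1)$. Let $\gamma\uparrow1$ and take the infimum over $c$. ∎

## 5. An Equality for Analytic Variables

We return to an arbitrary penalised probability tree and fix an analytic variable $f\ge0$. We identify $\Theta$ with a Borel subset of $2^{\mathbb N}$. The following lemma, proved in the appendix, connects this setting with Section 4. Maps on $\mathscr X$ act coordinatewise on situations and paths.

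**Lemma 7.** *There are a measurable map $\iota\colon\mathscr X\to2^{\mathbb N}$ and data $\tilde q,\tilde\alpha,\tilde f$ as in Section 4 with the following properties. We have $f=\tilde f\circ\iota$, and $\tilde\alpha(\cdot,\theta)=\infty$ for $\theta\notin\Theta$. For $\theta\in\Theta$, we have $\tilde\alpha(\iota s,\theta)=\alpha(s,\theta)$, and $\tilde q(\cdot|\iota s,\theta)$ is the image of $q(\cdot|s,\theta)$ under $\iota$.*

If $h\ge0$ is universally measurable on $2^{\mathbb N}$, its local upper expectation at $\iota s$ therefore equals $\overline{\mathrm Q}_s(h\circ\iota)$. This number is non-negative, so positive parts can be dropped at these situations. In particular, non-negative Borel supermartingales pull back to measurable supermartingales.

Apply Section 4 to these data. If $\overline{\mathrm E}_{\mathrm M}(f)$ is finite, include this number in the fixed real parameter. Put
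$$v:=\sup_k\overline{\mathrm Q}_\Box\big(U_{(k)}(\iota\,\cdot)\big)\in[0,\infty].$$

**Proposition 8.** *We have $v\le\overline{\mathrm E}_{\mathrm M}(f)$ and $v\le\overline{\mathrm E}_{\mathrm G}(f)$.*

**Proof.** Fix a real $c<v$, and numbers $\delta_n>0$, $n\ge0$, with finite sum $\epsilon$. We define recursively a parameter $p(s)\in\Theta$, a number $k(s)\in\mathbb N$, and a sequence $u(s)$ given by $u(\Box):=\emptyset$ and $u(sx):=u(s)k(s)$. Writing
$$N(\Box):=c,\qquad N(s):=U_{u(s)}(\iota s)\quad(s\ne\Box),$$
we require that
$$\int N(s\cdot)\,\mathrm dq(\cdot|s,p(s))-\alpha(s,p(s))>N(s)-\delta_{|s|}.\tag{5}$$
A suitable pair $(k(s),p(s))$ exists at $\Box$ because $c<v$, and elsewhere by Corollary 6.

These choices can be made universally measurable. For non-empty $u$ and rational $d$, the set
$$\Big\{(t,k,\theta)\colon\int U_{uk}(t\cdot)\,\mathrm d\tilde q(\cdot|t,\theta)>\tilde\alpha(t,\theta)+d\Big\}$$
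is analytic by D3. By the Jankov–von Neumann theorem [7, Theorem 18.1], it has a universally measurable selector $t\mapsto(k,\theta)$ on its projection. At $s\ne\Box$, evaluate at $\iota s$ the selector for $u(s)$ and the first rational $d$ in $(N(s)-\delta_{|s|},N(s))$. There are only countably many pairs $(u,d)$. So, by induction on $|s|$, the maps $u$, $k$, $p$ and $N$ are universally measurable.

Away from $\Box$ we have $0\le N\le k(\Box)$. By Lemmas 3 and 4,
$$\limsup N\le f\quad\text{on }\Omega.\tag{6}$$

*The measure-theoretic bound.* Successively for $n=0,1,\dots$, modify $p$ on $\mathscr X^n$ so that it becomes measurable, changing it only on a null set for the law of $X_{1:n}$ determined by the earlier levels. This gives a precise tree for which (5) holds almost surely. Taking expectations and summing,
$$\mathrm E_p(N(X_{1:n}))-\mathrm E_p\Big(\sum_{i<n}\alpha(X_{1:i},p(X_{1:i}))\Big)\ge c-\epsilon.$$
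Since $N$ is bounded, $C_p<\infty$. The reverse Fatou lemma and (6) give $\mathrm E_p(f)-C_p\ge c-\epsilon$.

*The game-theoretic bound.* Suppose that a supermartingale $M$ hedges $f$ and that $M(\Box)<c-\epsilon$. If $N(s)-M(s)>\eta$, then some $x$ satisfies $N(sx)-M(sx)>\eta-\delta_{|s|}$. Otherwise (5), Q1 and Q2 would give
$$N(s)-\delta_{|s|}\le\overline{\mathrm Q}_s(N(s\cdot))\le M(s)+\eta-\delta_{|s|}.$$
Start with $\epsilon<\eta<c-M(\Box)$. We obtain a path along which $N-M>\eta-\epsilon$ throughout. As $N$ is bounded, on that path $\liminf M<\limsup N\le f$, a contradiction.

Both upper expectations are thus at least $c-\epsilon$. Let $c\uparrow v$ and $\epsilon\downarrow0$. ∎

**Lemma 9.** *We have $\overline{\mathrm E}_{\mathrm M}(g)\le\overline{\mathrm E}{}^{\mathrm m}_{\mathrm G}(g)$ for all bounded below analytic $g$.*

**Proof.** If $M$ is a measurable supermartingale, then (1) gives $\mathrm E_p(M(X_{1:n}))\le M(\Box)+C_p$ for all $n$. If $M$ hedges $g$, Fatou's lemma gives $\mathrm E_p(g)\le M(\Box)+C_p$. ∎

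We can now prove the main result.

**Theorem 10.** *Consider any penalised probability tree on any measurable state space, any situation $s$, and any bounded below analytic variable $f$.*

*(i) There are measurable supermartingales $G$ and $L\ge0$, with $G(s)=\overline{\mathrm E}_{\mathrm M}(f|s)$ and $L(s)\le1$, such that every path through $s$ satisfies $\liminf G\ge f$ or $\lim L=\infty$. If $f\ge0$, then $G\ge0$.*

*(ii) We have*
$$\overline{\mathrm E}_{\mathrm M}(f|s)\le\overline{\mathrm E}_{\mathrm G}(f|s)\le\overline{\mathrm E}{}^{\mathrm m}_{\mathrm G}(f|s)\le\lim_{\lambda\downarrow1}\overline{\mathrm E}_{\mathrm M}(\lambda f|s).$$

*(iii) All four terms are equal if the tree is coherent, or if $\overline{\mathrm E}_{\mathrm M}(\lambda f|s)<\infty$ for some $\lambda>1$. In particular, they are equal if $f$ is bounded.*

**Proof.** The extensions of $s$ carry a penalised probability tree of their own, and its supermartingales extend by $\infty$ to all situations. So we may take $s=\Box$. By adding a constant, we may take $f\ge0$.

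Let $c>v$ be rational. Apply Proposition 5 with $u=\emptyset$ and $s=\Box$, and pull $G$ and $L$ back along $\iota$. For $\gamma\in(0,1)$, the measurable supermartingale $\gamma G+(1-\gamma)L$ hedges $\gamma f$. With Lemma 9, this gives
$$\overline{\mathrm E}_{\mathrm M}(\gamma f)\le\overline{\mathrm E}{}^{\mathrm m}_{\mathrm G}(\gamma f)\le\gamma v+1-\gamma,\tag{7}$$
which also holds if $v=\infty$. As $\gamma\uparrow1$, the left side increases to $\overline{\mathrm E}_{\mathrm M}(f)$. Together with Proposition 8, we find that
$$\overline{\mathrm E}_{\mathrm M}(f)=v\le\overline{\mathrm E}_{\mathrm G}(f).$$

If $v$ is finite, it is $\Delta^1_1$ by our choice of parameter, and Proposition 5 with $c=v$ proves (i). If $v=\infty$, take $G=\infty$ and $L=0$.

The argument so far applies to every non-negative analytic variable. For $\lambda f$ and $\gamma=1/\lambda$, inequality (7) reads
$$\overline{\mathrm E}{}^{\mathrm m}_{\mathrm G}(f)\le\lambda^{-1}\overline{\mathrm E}_{\mathrm M}(\lambda f)+1-\lambda^{-1}.$$
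Letting $\lambda\downarrow1$ completes (ii).

Finally, $\lambda\mapsto\overline{\mathrm E}_{\mathrm M}(\lambda f)$ is non-decreasing and convex, so it is continuous at $1$ if it is finite at some $\lambda>1$. For coherent trees it equals $\lambda\overline{\mathrm E}_{\mathrm M}(f)$. This proves (iii). ∎

**Corollary 11 (Composite Ville theorem).** *For an analytic event $A$, the following are equivalent.*

*(a) $A$ has probability zero under every precise tree of finite cost.*

*(b) Some non-negative supermartingale with finite initial value tends to infinity on $A$.*

*(c) Some measurable supermartingale has the properties in (b).*

**Proof.** Let $f$ be $\infty$ on $A$ and $0$ elsewhere. Then (a) holds exactly if $\overline{\mathrm E}_{\mathrm M}(f)<\infty$. In that case, $(G+L)/2$ from Theorem 10(i) gives (c). Clearly (c) implies (b), and (b) implies (a) by Theorem 10(ii). ∎

The third global model agrees with the other two. The proof is in the appendix.

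**Corollary 12.** *On the analytic gambles, $\overline{\mathrm E}_{\mathrm M}=\overline{\mathrm E}_{\mathrm G}$ is the largest functional that satisfies A1–A3.*

## 6. A Minimax Theorem for Betting Protocols

A protocol is often specified by its available bets, as in [3, 14]. For each situation $s$, let $\mathscr Z_s$ be a set of measurable real functions on $\mathscr X$. A *strategy* $\psi$ picks some $\psi_s\in\mathscr Z_s$ for every $s$, in such a way that the gain
$$K^\psi(x_{1:n}):=\sum_{i=1}^n\psi_{x_{1:i-1}}(x_i)$$
is bounded below on $\mathscr X^*$. We say that *one-round duality* holds if
$$\inf_{z\in\mathscr Z_s}\sup_{x\in\mathscr X}\big(g(x)-z(x)\big)=\overline{\mathrm Q}_s(g)\tag{8}$$
for all $s$ and all bounded measurable $g$.

For standard Borel $\mathscr X$, there is a canonical penalty: $\beta(s,\mu)$ is the supremum of $\int g\,\mathrm d\mu$ over the bounded measurable $g$ dominated by a member of $\mathscr Z_s$. With this penalty, (8) is precisely minimax duality for a single round. Given that duality, Definition 1 is met if $\beta$ is lower semianalytic, $0\in\mathscr Z_s$, and no $z\in\mathscr Z_s$ has $\inf z>0$.

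Below, $P$ ranges over all probability measures on $\Omega$. The upper integral $\mathrm E_P^*$ of a bounded above variable is the infimum of the expectations of its bounded measurable majorants.

**Theorem 13.** *Suppose that one-round duality holds for some penalised probability tree. Then, for every measurable gamble $f$,*
$$\inf_\psi\sup_{\omega}\big(f-\liminf K^\psi\big)(\omega)=\sup_P\inf_\psi\mathrm E^*_P\big(f-\liminf K^\psi\big)=\overline{\mathrm E}_{\mathrm M}(f).$$

**Proof.** Denote the left side by $\Pi(f)$. For any strategy, each $\psi_s$ is bounded below. By (8), $\overline{\mathrm Q}_s(\min\{\psi_s,m\})\le0$ for all $m$, and Q4 gives $\overline{\mathrm Q}_s(\psi_s)\le0$. So $K^\psi$ is a supermartingale, and $\Pi(f)\ge\overline{\mathrm E}_{\mathrm G}(f)=\overline{\mathrm E}_{\mathrm M}(f)$.

Conversely, Theorem 10 gives a measurable hedge $M$ of $f$ with $M(\Box)\le\overline{\mathrm E}_{\mathrm M}(f)+\epsilon$. Replacing $M$ by $\min\{M,\sup f\}$, we may assume that it is bounded. By (8), we can choose
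$$\psi_s\ge M(s\cdot)-M(s)-\epsilon2^{-|s|-1}.$$
Then $K^\psi\ge M-M(\Box)-\epsilon$. So $\psi$ is a strategy and $\Pi(f)\le\overline{\mathrm E}_{\mathrm M}(f)+2\epsilon$. Hence $\Pi=\overline{\mathrm E}_{\mathrm M}$ on measurable gambles.

The middle term is clearly at most $\Pi(f)$. For the reverse inequality, take a precise tree $p$ of finite cost, a strategy $\psi$, and a measurable gamble $h\ge f-\liminf K^\psi$. Then
$$\mathrm E_p(f-h)-C_p\le\overline{\mathrm E}_{\mathrm M}(f-h)=\Pi(f-h)\le0.$$
So $\mathrm E_p(h)\ge\mathrm E_p(f)-C_p$. Take the infimum over $h$ and $\psi$, and then the supremum over $p$. ∎

Two examples show that the remaining hypotheses cannot simply be removed.

**Example 14 (The condition in Theorem 10(iii)).** Let $\mathscr X=\{*,0,1,2,\dots\}$. For $k\in\mathbb N$, define $z_k(*):=1/k$ and $z_k(j):=\min\{j,k\}$. Let $\Theta$ consist of all mass functions, with $q(\cdot|s,\theta)=\theta$ and $\alpha(s,\theta):=\sup_k\int z_k\,\mathrm d\theta$. Let $f$ be the first state different from $*$, and let $f:=1$ if there is none.

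The penalty is at least $\theta(*)$ and at least $\sum_jj\theta(j)$. So a precise tree of finite cost produces finitely many stars almost surely, and it satisfies $\mathrm E_p(f)\le C_p$. Hence $\overline{\mathrm E}_{\mathrm M}(f)=0$.

Now let $M$ hedge $f$, and let $s$ consist of stars. By (2), $M(sj)\ge j$. For $j>2$, the mass function $(1-2/j)\delta_*+(2/j)\delta_j$ has penalty at most $2+2/j$, as one sees by treating $k\le j/2$ and $k>j/2$ separately. Therefore
$$M(s)\ge(1-2/j)M(s*)-2/j.$$
Letting $j\to\infty$ shows that $M$ does not increase along the path of stars. Thus $\overline{\mathrm E}_{\mathrm G}(f)\ge1$.

**Example 15 (The parameter space).** Unlike $\mathscr X$, the space $\Theta$ cannot be an arbitrary measurable space. Let $\mathscr X=[0,1]$, and let $\Theta\subseteq[0,1]$ have inner Lebesgue measure zero and outer measure one. Let $\alpha=0$, let $X_1$ be uniform, and let $q(\cdot|s,\theta)=\delta_\theta$ for $s\ne\Box$. Let $f$ be the indicator of $\{X_1=X_2\}$. For any precise tree, $\{x\colon p(x)=x\}$ is a Borel subset of $\Theta$, so $\overline{\mathrm E}_{\mathrm M}(f)=0$. Every hedge is non-negative and has $M(x)\ge1$ for $x\in\Theta$, so $\overline{\mathrm E}_{\mathrm G}(f)=1$.

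## 7. Relation with Earlier Work

For finite coherent trees, Theorem 10 reduces to the equality for bounded below measurable variables of T'Joens and De Bock [16]. For prequential protocols, it extends [18] and [14, Theorem 9.7] to arbitrary measurable outcome spaces, with no continuity in the forecast. Theorem 13 answers the infinite-horizon question of Frongillo [3, Section 1.4] for protocols that meet Definition 1. Ruf, Larsson, Koolen and Ramdas [13] prove a different composite Ville theorem for arbitrary families of measures. It uses e-processes and an outer measure that can exceed the upper probability.

The closest earlier result is due to Maitra, Purves and Sudderth [9]. For a Borel gambling house on a Polish space, they show that the upper probability of an analytic event $A$ is the infimum of the upper probabilities of $\{\tau<\infty\}$, over Borel stopping times $\tau$ that are finite on $A$. They also show that non-measurable strategies do not increase the optimal reward for bounded Borel payoffs.

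The conditional upper probability of $\{\tau<\infty\}$ is a supermartingale. For coherent Borel models on Polish spaces, the equality for events is therefore implicit in [9], and their second result is close to the equality for Borel gambles. We claim no priority for that case. Theorem 10 goes further in allowing penalties, which are needed for minimax duality with non-scalable bets. It also covers arbitrary measurable state spaces and unbounded variables, and it provides an optimal almost sure hedge that is measurable, rather than only universally measurable.

Martin's determinacy method [11], in the form given by Maitra and Sudderth [10], handles arbitrary state spaces through finitely additive probabilities. It imposes no measurability on strategies, and so does not by itself provide the countably additive measures or measurable supermartingales needed here.

Several ingredients of our proof are borrowed. The variables $f_u$ and Lemma 3 come from the classical proof of Choquet's theorem. Vovk [18] used Lévy's law [15] to obtain continuity along increasing sequences, and the second half of Proposition 5 adapts that idea. Effective descriptive set theory was used for gambling problems in [9]. Restricting to $\Delta^1_1$ witnesses in order to obtain a $\Pi^1_1$ condition is a familiar device, for instance in Louveau's work [8].

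## 8. Conclusion

The agreement between the three global models depends neither on finiteness of the state space nor on compactness or positive homogeneity of the local models. For protocols that meet Definition 1, minimax duality for all measurable gambles can be verified one round at a time.

We have not treated variables that are unbounded below. Also, although the supermartingale in the proof of Theorem 13 is measurable, the bets that implement it are chosen without regard to measurability. It would be useful to know for which sets $\mathscr Z_s$ they can be chosen measurably too.

## Appendix A. Proofs for the Results in Section 5

**Proof of Lemma 7.** Write $f=\sup_yg(\cdot,y)$ with $g\ge0$ jointly measurable. Any measurable extended real function on a product space is measurable with respect to countably many rectangles. So there is a countable algebra $\mathscr A_0$ of measurable subsets of $\mathscr X$ such that $g$ and $\alpha$ remain measurable when $\mathscr X$ carries $\sigma(\mathscr A_0)$.

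Given $\mathscr A_j$, choose in the same way a countable algebra $\mathscr A_{j+1}\supseteq\mathscr A_j$ that suffices for all maps $(s,\theta)\mapsto q(B|s,\theta)$ with $B\in\mathscr A_j$. Enumerate the algebra $\bigcup_j\mathscr A_j$ as $(B_i)_{i\in\mathbb N}$, and put $\iota(x):=(\mathbb I_{B_i}(x))_{i\in\mathbb N}$. By the monotone class theorem, $q$ is a measurable kernel when $\mathscr X$ carries the $\sigma$-algebra generated by $\iota$.

The maps $g$, $\alpha$ and $(s,\theta)\mapsto q(\cdot|s,\theta)\circ\iota^{-1}$ take values in standard Borel spaces. By the Doob–Dynkin lemma, they factor through $\iota$ as Borel maps $\tilde g\ge0$, $\tilde\alpha\ge0$ and $\tilde q$. For $\theta\notin\Theta$, set $\tilde\alpha:=\infty$ and let $\tilde q$ be any fixed probability measure. Finally, let $\tilde f:=\sup_y\tilde g(\cdot,y)$. ∎

**Proof of Corollary 12.** The functional $\overline{\mathrm E}_{\mathrm M}$ satisfies A2, and it satisfies A3 by dominated convergence. For A1, extend the function $V$ of Section 3.4 constantly after time $n$. It is then a supermartingale that hedges $g(X_{1:n})$. Any other hedge dominates $V$ on $\mathscr X^n$ by (2), and hence at $\Box$ by Q1. So $\overline{\mathrm E}_{\mathrm G}(g(X_{1:n}))=V(\Box)$.

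Now let $\overline{\mathrm E}$ satisfy A1–A3, and let $M$ be a bounded measurable hedge of an analytic gamble $f$. Write $M=m+M_0$, with $m$ constant and $0\le M_0\le B$. For rational $0<a<b$, apply Lemma 2 with $D=\{M_0<a\}$ and $M_t=M_0$, obtaining $L_{a,b}$. Let $L:=\sum w_{a,b}L_{a,b}$, with positive weights such that $\sum w_{a,b}(1+b)\le1$.

On paths where $M_0$ does not converge, $L$ tends to infinity. On the other paths, each $L_{a,b}$ completes finitely many cycles, so its term $R$ in (3) converges. The weighted sum of the terms $R$ then converges by dominated convergence, and the weighted sum of the terms $(b-a)J$ is non-decreasing. Hence $L$ converges in $[0,\infty]$ on every path.

For $\gamma\in(0,1)$, it follows that
$$M':=m+(1-\gamma)B+\min\{B,\gamma M_0+(1-\gamma)L\}$$
is a bounded measurable supermartingale that converges on every path, with $\lim M'\ge\liminf M\ge f$. The recursive value of $M'(X_{1:n})$ is at most $M'(\Box)$. So A1–A3 give
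$$\overline{\mathrm E}(f)\le\overline{\mathrm E}(\lim M')\le M'(\Box)\le M(\Box)+(1-\gamma)(B+1).$$
Let $\gamma\uparrow1$ and take the infimum over $M$. Since every hedge can be truncated at $\sup f$, Theorem 10 yields $\overline{\mathrm E}(f)\le\overline{\mathrm E}{}^{\mathrm m}_{\mathrm G}(f)=\overline{\mathrm E}_{\mathrm M}(f)$. ∎
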